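\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Lin}{\operatorname{Lin}}

\title[Atoms and Core Variety: A short Proof]{The truncated Moment Problem: A short Proof that the Core Variety is the Set of Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of di~Dio and Schm\"udgen, the core variety of a moment functional on a finite-dimensional function space is the set of atoms of its representing measures. We give a short, self-contained proof which obtains the measures by minimizing a finite sum of exponentials. It uses no separation theorem, no facts about the moment cone, and not the Richter--Tchakaloff theorem.
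\end{abstract}

\maketitle

\textbf{Key words:} truncated moment problem, core variety, atomic measure

\section{Introduction}

Fix a closed set $\cK\subseteq\R^n$, a finite set $\mathsf{N}\subseteq\N_0^n$ of exponents, and real numbers $s_\alpha$, $\alpha\in\mathsf{N}$. A solution of the truncated moment problem for these data is a positive measure $\mu$ on $\cK$ with
\[
\int_\cK x^\alpha\,d\mu=s_\alpha,\qquad \alpha\in\mathsf{N}.
\]
There are often many solutions, and this raises the question:
{\it Which points of $\cK$ carry positive mass for at least one of them?}

The answer is the core variety, an iterated zero set introduced by L.~Fialkow \cite{fialkow}. This was proved by P.~J.~di~Dio and K.~Schm\"udgen \cite[Theorem~32]{DS}, with an arbitrary finite-dimensional space of continuous functions in place of the span of the monomials. Independently, G.~Blekherman and L.~Fialkow \cite[Theorem~2.10]{BF} obtained the result together with an existence criterion for representing measures. Accounts of the theory are given in \cite{book} and \cite[Lecture~10]{lectures}.

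The proofs in \cite{DS} and \cite{BF} both pass through the geometry of the moment cone. The closure of this cone is identified, by separation, with the dual of the cone of nonnegative functions. Strictly positive functionals are shown to be interior points of the dual cone. They are then interior points of the moment cone, because a convex set and its closure have the same interior, and so a small point mass can be split off. Finally, all this is applied to a functional induced on the last set of the iteration.

In this paper these steps are replaced by a single one: we minimize a finite sum of exponentials, and the vanishing of the derivative at the minimum is the required atomic representation. Apart from linear algebra and elementary calculus, the proof uses two facts. The unit sphere of a finite-dimensional normed space is compact, and a nonnegative function with integral zero vanishes almost everywhere.

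The ingredients have earlier sources. Our one lemma is a version for infinite sets of Stiemke's theorem of the alternative \cite{stiemke}, and its statement is essentially that of \cite[Corollary~16]{DS} and \cite[Corollary~2.2]{BF}. Minimizing exponentials is a known way to prove finite theorems of the alternative \cite[Section~2.2]{BL}. The device also occurs in mathematical finance \cite{rogers} and in the maximum entropy method for moment problems \cite{junk}. The easy inclusion and the dimension count in the main proof are streamlined from \cite{DS} and \cite{BF}. Our contribution is to combine the exponential device with a finite subcover and one auxiliary point, so that it yields the core variety theorem directly.

Section~\ref{prelim} contains the definitions. The whole proof consists of Lemma~\ref{key} in Section~\ref{prescribed} and the two paragraphs which follow Theorem~\ref{main} in Section~\ref{core}. Section~\ref{consequences} is not needed for it. There we recover results of \cite{DS} and \cite{BF} on existence, determinacy, and exposed faces.

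\section{Moment functionals, atoms, and core variety}\label{prelim}

We work in the setting of \cite{DS}:
\begin{itemize}
\item $\cX$ is a locally compact Hausdorff space,
\item $E$ is a \textbf{finite-dimensional} linear subspace of $C(\cX;\R)$.
\end{itemize}
Measures on $\cX$ are positive Radon measures. We write $\delta_x$ for the unit mass at $x$ and $l_x$ for the functional $f\mapsto f(x)$ on $E$. A finite (possibly empty) sum $\sum_j c_j\delta_{x_j}$ with all $c_j>0$ is a \emph{finitely atomic} measure.

\begin{dfn}
A measure $\mu$ \emph{represents} a linear functional $L$ on $E$ if every $f\in E$ is $\mu$-integrable and $L(f)=\int f\,d\mu$. If such a measure exists, $L$ is a \emph{moment functional}, and its \emph{set of atoms} is
\[
\cW(L):=\{x\in\cX:\ \mu(\{x\})>0\ \text{for some representing measure $\mu$ of $L$}\}.
\]
\end{dfn}

\begin{dfn}
For a linear functional $L$ on $E$ put $\cV_0:=\cX$ and, for $k\geq 1$,
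\begin{align*}
\cN_k&:=\{p\in E:\ L(p)=0,\ p\geq 0\ \text{on}\ \cV_{k-1}\},\\
\cV_k&:=\{x\in\cX:\ p(x)=0\ \text{for all}\ p\in\cN_k\}.
\end{align*}
The set $\cV(L):=\bigcap_{k\geq 0}\cV_k$ is the \emph{core variety} of $L$.
\end{dfn}

\section{Representing measures with prescribed atoms}\label{prescribed}

\begin{lem}\label{key}
Let $L$ be a linear functional on $E$ and $\cU\subseteq\cX$. Suppose that, for $f\in E$,
\begin{equation}\label{cond}
f\geq 0\ \text{on}\ \cU\ \text{ and }\ L(f)\leq 0
\quad\Longrightarrow\quad
f=0\ \text{on}\ \cU\ \text{ and }\ L(f)=0.
\end{equation}
Then any finitely many points of $\cU$ are among the atoms of a finitely atomic representing measure of $L$.
\end{lem}

\begin{proof}
Adjoin a new point $\omega$ to $\cU$. For $f\in E$ define a function $\hat f$ on $\cY:=\cU\cup\{\omega\}$ by $\hat f=f$ on $\cU$ and $\hat f(\omega)=-L(f)$. These functions form a finite-dimensional vector space $H$, on which we fix a norm. Condition (\ref{cond}) says that $0$ is the only nonnegative function in $H$. As $H=-H$, each nonzero $h\in H$ takes a positive value.

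Thus the open sets $\{h\in H: h(y)>0\}$, $y\in\cY$, cover the compact unit sphere of $H$. Choose a finite set $F\subseteq\cY$ which indexes a subcover, and enlarge it to contain $\omega$ and the given points. The continuous function $h\mapsto\max_{y\in F}h(y)$ is positive on the sphere, so it is bounded below there by some $\varepsilon>0$. By homogeneity, $\max_{y\in F}h(y)\geq\varepsilon\|h\|$ for all $h\in H$, and hence
\[
\Phi(h):=\sum_{y\in F}e^{h(y)}\ \geq\ e^{\varepsilon\|h\|}.
\]
Therefore $\Phi$ attains its minimum on $H$, say at $g$. For every $f\in E$ we get
\[
0=\frac{d}{dt}\,\Phi(g+t\hat f\,)\Big|_{t=0}
=\sum_{y\in F\setminus\{\omega\}}e^{g(y)}f(y)\;-\;e^{g(\omega)}L(f).
\]
So the measure $\sum_{y\in F\setminus\{\omega\}}e^{g(y)-g(\omega)}\,\delta_y$ represents $L$.
\end{proof}

\section{The core variety $\cV(L)$ as the set of atoms $\cW(L)$}\label{core}

The following is the main theorem. Its first assertion is \cite[Theorem~32]{DS}.

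\begin{thm}\label{main}
For every moment functional $L$ on $E$,
\[
\cW(L)=\cV(L).
\]
Moreover, each representing measure of $L$ vanishes outside $\cV(L)$, and any finitely many points of $\cV(L)$ are among the atoms of a finitely atomic representing measure.
\end{thm}

\begin{proof}
$\cW(L)\subseteq\cV(L)$: Let $\mu$ be any representing measure. We show by induction that $\mu(\cX\setminus\cV_k)=0$, the case $k=0$ being trivial. If this holds for $k-1$, then each $p\in\cN_k$ is nonnegative $\mu$-a.e.\ and has integral $L(p)=0$, so it vanishes $\mu$-a.e. Finitely many such $p$ span $\Lin\cN_k$, and their common zero set is $\cV_k$. Hence $\mu(\cX\setminus\cV_k)=0$. Thus $\mu$ vanishes outside $\cV(L)$, and so its atoms lie in $\cV(L)$.

$\cV(L)\subseteq\cW(L)$: Each $p\in\cN_k$ vanishes on $\cV_k$, so $\cN_k\subseteq\cN_{k+1}$. Since $\dim E<\infty$, there is a $k\geq 1$ with $\Lin\cN_k=\Lin\cN_{k+1}$, and then $\cV_k=\cV_{k+1}$. We check (\ref{cond}) for $\cU=\cV_k$. Let $f\geq 0$ on $\cV_k$ and $L(f)\leq 0$. By the first paragraph, $L(f)=\int_{\cV_k}f\,d\mu\geq 0$, so $L(f)=0$. Hence $f\in\cN_{k+1}$, and $f$ vanishes on $\cV_{k+1}=\cV_k$. As $\cV(L)\subseteq\cV_k$, Lemma~\ref{key} gives the last assertion of the theorem, and with it the inclusion.
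\end{proof}

\begin{rem}
We have not assumed that $L\neq 0$ or that $E$ contains a positive function. Nor has the topology of $\cX$ played a role: the proof is valid for measurable functions on any measurable space whose points are measurable. In particular, it reproves Richter's result \cite{richter} that every moment functional has a finitely atomic representing measure.
\end{rem}

\section{Existence, determinacy, and exposed faces}\label{consequences}

Lemma~\ref{key} does not presuppose a representing measure, so it also yields existence results. Part (i) below is \cite[Theorem~15]{DS}, and part (ii) is the criterion of \cite{BF}.

\begin{cor}
Let $L$ be a linear functional on $E$.
\begin{itemize}
\item[\em (i)] If $L(f)>0$ for all nonzero $f\in E$ with $f\geq 0$ on $\cX$, then $L$ is a moment functional and $\cW(L)=\cX$.
\item[\em (ii)] Suppose that some $u\in E$ satisfies $u>0$ on $\cX$ and $L(u)>0$. Then $L$ is a moment functional if and only if $\cV(L)\neq\emptyset$.
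\end{itemize}
\end{cor}

\begin{proof}
(i): Condition (\ref{cond}) holds for $\cU=\cX$.

(ii): A representing measure is nonzero and vanishes outside $\cV(L)$, so its existence forces $\cV(L)\neq\emptyset$. Conversely, let $\cV(L)\neq\emptyset$. The dimension count in the proof of Theorem~\ref{main} used no measure, so $\cV_k=\cV_{k+1}\neq\emptyset$ for some $k$. Let $f\geq 0$ on $\cV_k$ and $L(f)\leq 0$, and put $t:=-L(f)/L(u)\geq 0$. Then $f+tu$ lies in $\cN_{k+1}$ and so vanishes on $\cV_k$. Both summands are nonnegative there and $u>0$, whence $t=0$ and $f=0$ on $\cV_k$. This is (\ref{cond}) for $\cU=\cV_k$, and Lemma~\ref{key} applies.
\end{proof}

Next we recover the determinacy criterion of \cite[Theorem~18]{DS}.

\begin{cor}
A moment functional $L$ has exactly one representing measure if and only if the family $(l_x)_{x\in\cW(L)}$ is linearly independent.
\end{cor}

\begin{proof}
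If the family is independent, then $\cW(L)$ is finite. By Theorem~\ref{main}, each representing measure has the form $\sum_{x\in\cW(L)}c_x\delta_x$, and the equation $L=\sum c_xl_x$ determines the $c_x$. Now let $\sum_i a_il_{x_i}=0$ be a nontrivial relation with distinct $x_i\in\cW(L)$. Theorem~\ref{main} provides a finitely atomic representing measure $\nu$ with an atom at each $x_i$. For small $t\neq 0$, $\nu+t\sum_i a_i\delta_{x_i}$ is a second representing measure.
\end{proof}

Finally, let $\cL$ be the cone of moment functionals. Its exposed faces are the sets $\cL_p:=\{M\in\cL: M(p)=0\}$, where $p\in E$ and $p\geq 0$ on $\cX$; we allow $p=0$. The last corollary is \cite[Theorem~29]{DS}.

\begin{cor}
A moment functional $L$ satisfies $\cW(L)=\cV_1$ if and only if it lies in the relative interior of an exposed face of $\cL$.
\end{cor}

\begin{proof}
Let $\cZ(p)$ be the zero set of $p$. By Theorem~\ref{main}, $\cL_p$ is the convex cone generated by the $l_x$, $x\in\cZ(p)$. If $L\in\cL_p$, then $p\in\cN_1$ and $\cW(L)\subseteq\cV_1\subseteq\cZ(p)$.

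Suppose that $L$ is in the relative interior of $\cL_p$. For $x\in\cZ(p)$ there is an $\varepsilon>0$ with $L-\varepsilon l_x\in\cL_p$, so $x\in\cW(L)$. Hence $\cW(L)=\cV_1$.

Conversely, let $\cW(L)=\cV_1$. Let $p$ be the sum of finitely many elements of $\cN_1$ which span $\Lin\cN_1$. Then $L\in\cL_p$ and $\cZ(p)=\cV_1=\cW(L)$. Choose $x_1,\dots,x_r\in\cZ(p)$ such that the $l_{x_i}$ form a basis of $\Lin\cL_p$, and a finitely atomic representing measure of $L$ with an atom at each $x_i$. Varying these $r$ masses slightly shows that $\cL_p$ contains a neighborhood of $L$ in $\Lin\cL_p$.
\end{proof}

\end{document}
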